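\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,framed,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cV}{\mathsf{V}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\Batch}{\mathsf{Batch}}
\newcommand{\Fold}{\mathsf{Fold}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ext}{\widetilde}

\title{Doubly Efficient Proofs for Bounded Space\\ from Sumcheck and Hashing}
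\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Hong, Kalai, and Xi (2026) that every language decidable in time $T$ and space $S$ has an interactive proof with a $\poly(T)$-time prover and a $\poly(S,2^{\sqrt{\log T}})$-time verifier. For polynomial space and $T=n^{O(\log n)}$, this proof system is doubly efficient.

The original argument calls the GKR protocol and a row-wise version of the Rothblum--Rothblum proof of proximity. Ours imports only the sumcheck protocol. We keep the original recursion, but every statement in it becomes a list of evaluations of a multilinear extension, and the proof of proximity becomes a folding step whose analysis is a birthday bound. The verifier's dependence on $S$ also drops from quadratic to linear.
\end{abstract}

\section{Introduction}

A basic question in complexity theory is how much cheaper it is to check a computation than to perform it. Interactive proofs \cite{GMR89,BM88} let the verifier question an untrusted prover, and this can make checking far cheaper.

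\paragraph{Interactive proofs ($\IP$s).}
By the theorem $\IP=\mathsf{PSPACE}$ \cite{LFKN92,Sha92}, a polynomial-time verifier can check any polynomial-space computation. The honest prover in that theorem takes exponential time, however, even when the computation itself is much shorter.

\paragraph{Doubly efficient $\IP$s.}
Goldwasser, Kalai, and Rothblum \cite{GKR15} asked that the prover also run in time polynomial in the length $T$ of the computation, and achieved this for uniform circuits of small depth. For polynomial space, Reingold, Rothblum, and Rothblum \cite{RRR16} obtained such a prover, with a $\poly(n)$-time verifier, up to $T=n^{(\log n)^{\delta}}$ for a small constant $\delta>0$. Berger, Goyal, Hong, and Kalai \cite{BGHK25} reached $T=n^{O(\sqrt{\log n/\log\log n})}$, and Chen, Hong, Kalai, and Xi \cite{CHKX26} reached $T=n^{O(\log n)}$.

The proof in \cite{CHKX26} is the simplest we know of in this line. It is a recursion built on two substantial results: the GKR protocol for logspace-uniform circuits, and the interactive proof of proximity of Rothblum and Rothblum \cite{RR20}, as extended to matrices in \cite{BGHK25}. The two are joined by a distance-preservation lemma for parallel repetitions of GKR. The recursion passes around circuits, whose size, depth and description length must be tracked.

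\subsection{Our Result}

We prove the main theorem of \cite{CHKX26} without any of these tools.

\begin{theorem}[Informal]\label{thm:informal}
Languages decidable in time $T$ and space $S$ have interactive proofs with prover time $\poly(T)$ and verifier time $2^{O(\sqrt{\log T})}\cdot S$. In particular, polynomial space and time $n^{O(\log n)}$ admit doubly efficient interactive proofs.
\end{theorem}

The simplification has two sources.
\begin{itemize}
\item \emph{An elementary row reduction.} The recursion can afford to lose polynomial factors in its distance parameter. With that slack, the proof of proximity that it needs can be built from scratch in about a page (Section~\ref{sec:row}). The analysis uses no lemma on the distance of random linear combinations from a code, and no minimum-distance hypothesis.
\item \emph{One kind of statement.} Inputs, checksums and outputs are all claimed values of a multilinear extension. The row reduction accepts such claims directly, so no circuits are needed. A single sumcheck lemma handles the base case and all changes of indexing.
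\end{itemize}

\subsection{Additional Related Work}

The recursion of Section~\ref{sec:batch} is due to \cite{CHKX26}, including its win-win analysis, its balance of parameters, and its use of a verifier that never reads the batch. Checksums that pin down a prover who deviates in few places go back to \cite{RRR16}. Alternating between creating distance and discarding instances comes from \cite{RRR18,RR20}. Moving claims about a low-degree extension from outputs to inputs is the method of \cite{GKR15}, and Thaler \cite{Tha13} applies sumcheck across many copies of one computation.

Our row reduction descends from the folding protocol of Rothblum, Vadhan, and Wigderson \cite{RVW13}; see also Goldreich's exposition \cite{Gol26}. The closest predecessor is \cite{RR20}, which already folds two halves of a string after randomly permuting one of them, and uses evaluations at random points as a code of large distance. That protocol and its row-wise version \cite{BGHK25} have better parameters than ours. What we add is to permute a moderate number of whole blocks, so that soundness follows by isolating the wrong ones. Isolation by hashing is itself classical (e.g., \cite{FKS84}).

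All soundness here is unconditional. For computational soundness, Rothblum \cite{Rot26} obtains a verifier polylogarithmic in $T$ from one-way functions.

\section{Technical Overview}

Let $X$ be an array whose rows are $k$ starting configurations. Its \emph{midpoint array} $M$ lists, in each row, $\lambda$ equally spaced configurations of the run that starts there. We want to turn claims about $M$ into one claim about $X$, so that a false claim stays false.

\paragraph{The recursion of \cite{CHKX26}.}
The prover first sends a checksum of $M$. Among the arrays that differ from $M$ in at most $d$ rows, at most one, $W$, matches it. If $W=M$, then $W$ violates the false claim we began with. If $W\ne M$, then one of the $k\lambda$ short transitions in $W$ is wrong, and a recursive call on those transitions yields a false claim about $W$ or about $X$. So either we hold a false claim about $X$, or no change to $d$ rows of $M$ can repair the accumulated claims. In the latter case a \emph{row reduction} produces false claims about only $k/\lambda$ rows of $M$, and we recurse on these rows.

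\paragraph{Row reduction by hashing.}
Cut the array into many more than $d^2$ blocks, and ask the prover for each block's share of each claim. The \emph{cost} of a block is the number of rows that must change to make its shares correct. The costs sum to more than $d$. Now pair the blocks by a random shift, and replace each pair by a random combination. This halves the array.

The danger is that combining two wrong blocks lowers their total cost. We never have to estimate this loss. If at most $d$ blocks are wrong, then probably no two of them are paired, and the total cost is unchanged. If more than $d$ are wrong, then probably more than $d$ stay wrong, and each costs at least one. After enough folds every block is a single row whose value the prover has stated. More than $d$ of these values are wrong, and sampling finds one.

\paragraph{Efficiency.}
One recursive call divides the time by $\lambda$ and multiplies $k$ by $\lambda$; the other divides $k$ by $\lambda$. Both lower $2\log_\lambda(\text{time})+\log_\lambda k$ by one. There are therefore $O(4^{\log_\lambda T})$ calls, each costing the verifier $\poly(\lambda)\cdot S$, and we take $\lambda\approx2^{\sqrt{\log T}}$.

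\section{Preliminaries}

Logarithms are in base two. All parameters are determined by one integer $\rho\ge8$:
\[
\lambda=2^\rho,\qquad d=\lambda^2,\qquad b=8\rho,\qquad \eta=\lambda^{-3},\qquad \F=\mathrm{GF}(2^{\rho^2}).
\]
Note that $\rho^2\le\lambda/4$ and $|\F|\ge2^b=\lambda^8$. The field can be constructed deterministically in time $\poly(\rho)$ \cite{Sho90}, and an \emph{operation} is a field operation, which takes time $\poly(\rho)$. We view $\bits$ as a subset of $\F$, so addition of Boolean vectors is bitwise XOR. \emph{Every cube $\bits^m$ below has $m\le\rho^2$.}

\subsection{Arrays, Claims and Distance}

An \emph{array} of dimension $m$ and width $L$ is a function $Y:\bits^m\to\F^L$; its values are its \emph{rows}. Its multilinear extension is
\[
\ext Y(z)=\sum_{i\in\bits^m}\eq(z,i)\,Y(i),\qquad\text{where}\quad \eq(z,i)=\prod_{j=1}^m\bigl(z_ji_j+(1-z_j)(1-i_j)\bigr).
\]
This is the unique multilinear map that agrees with $Y$ on the cube, and it depends linearly on $Y$. If we split the index as $(c,i)$ and write $Y_c=Y(c,\cdot)$, then
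\begin{equation}\label{eq:split}
\ext Y(u,z)=\sum_c\eq(u,c)\,\ext{Y_c}(z).
\end{equation}
By the Schwartz--Zippel lemma, if $Y\neq0$ then $\ext Y$ vanishes at a uniform point of $\F^m$ with probability at most $m/|\F|$. We allow $m=0$, in which case there is one point and one row.

\begin{definition}
A \emph{claim} is a pair $(z,v)\in\F^m\times\F^L$, and $Y$ \emph{satisfies} it if $\ext Y(z)=v$. An array satisfies a list $\cC$ of claims if it satisfies all of them, and \emph{violates} $\cC$ otherwise. Two arrays are \emph{close} if they differ in at most $d$ rows. We say $Y$ is \emph{far from} $\cC$ if every array close to $Y$ violates $\cC$.
\end{definition}

\subsection{Checksums}

\begin{lemma}\label{lem:checksum}
Choose $10d$ independent uniform points of $\F^m$. Except with probability $\eta$, any two arrays that differ in at most $2d$ rows, and whose extensions agree at all these points, are equal.
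\end{lemma}
\begin{proof}
Otherwise some coordinate of their difference is a nonzero array of width one, with at most $2d$ nonzero rows, whose extension vanishes at all the points. There are at most $(2^m|\F|)^{2d}\le|\F|^{4d}$ nonzero arrays of this width and sparsity. Each vanishes at all the points with probability at most $(m/|\F|)^{10d}\le|\F|^{-5d}$. The union bound gives $|\F|^{-d}\le\eta$.
\end{proof}

\subsection{Interactive Protocols}

All protocols are public-coin, between a prover $\cP$ and a verifier $\cV$. Cheating provers are computationally unbounded. If $\cV$ rejects in a sub-protocol, it rejects altogether.

\begin{definition}[Reduction]\label{def:reduction}
Let $\Phi$ map arrays to arrays. In a \emph{reduction from $\Phi(X)$ to $X$ with error $\epsilon$}, both parties hold a list $\cC$ of claims, and only $\cP$ holds $X$. The verifier rejects or outputs one claim. For every $X$ and $\cC$ we require:
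\begin{itemize}
\item \textbf{Completeness:} If $\Phi(X)$ satisfies $\cC$ and $\cP$ is honest, then $\cV$ always outputs a claim that $X$ satisfies.
\item \textbf{Soundness:} If $\Phi(X)$ violates $\cC$, then for every prover, $\cV$ outputs a claim that $X$ satisfies with probability at most $\epsilon$.
\end{itemize}
\end{definition}

Since $\cV$ never sees $X$, we may apply soundness to any array that is fixed before the reduction starts, even one that exists only in the analysis.

\subsubsection{Sumcheck}

We use the sumcheck protocol \cite{LFKN92} in the following form. Let $P$ be a polynomial over $\F$ in $m'$ variables, of degree at most $D<|\F|$ in each. In $m'$ rounds, the protocol replaces an assertion $\sum_{u\in\bits^{m'}}P(u)=v$ by an assertion $P(r)=w$, where $r\in\F^{m'}$ consists of the verifier's coins. With the honest prover, a true assertion yields a true one. With any prover, a false assertion yields rejection or a false assertion, except with probability $m'D/|\F|$. The verifier performs $\poly(m',D)$ operations and does not evaluate $P$. The prover's work is $\poly(2^{m'},D)$ operations and evaluations of $P$.

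\begin{lemma}\label{lem:sumcheck}
Let $f:\F^S\to\F^S$ be a polynomial map of total degree at most $\lambda$, and let $A:\bits^{m'}\to\bits^m$. There is a reduction from $f\circ X\circ A$ to $X$ with error $\eta$ and $O(\rho^2)$ rounds. The verifier performs $\poly(\lambda)\cdot|\cC|\cdot S$ operations and evaluates each of $f$ and $\ext A$ once.
\end{lemma}
\begin{proof}
A claim $(z,v)$ about $f\circ X\circ A$ asserts that
\[
\sum_{u\in\bits^{m'}}\eq(z,u)\,f\bigl(\ext X(\ext A(u))\bigr)=v.
\]
The summand has degree at most $\lambda m+1$ in each variable. Run sumcheck on all coordinates of all claims in parallel, with the same coins $r$. For each claim this leaves an asserted value $w$ of the summand at $r$. The prover sends $y=\ext X(\ext A(r))$. The verifier checks $w=\eq(z,r)f(y)$ for each claim and outputs $(\ext A(r),y)$.

Completeness is immediate. For soundness, fix one false coordinate of one claim. Except with probability $m'(\lambda m+1)/|\F|\le\eta$, the verifier rejects or the corresponding $w$ is wrong. A wrong $w$ passes the final check only if $y\ne\ext X(\ext A(r))$.
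\end{proof}

\subsubsection{Row Reduction}

The next lemma is our replacement for the proof of proximity. We prove it in Section~\ref{sec:row}.

\begin{lemma}[Row reduction]\label{lem:row}
Let $m>b$. There is a protocol in which both parties hold a nonempty list $\cC$ of claims, and only $\cP$ holds an array $Y$ of dimension $m$ and width $L$. The verifier rejects, or outputs a map $A:\bits^{m-\rho}\to\bits^m$ and a list $\cC'$ of at most $2^b$ claims, such that:
\begin{itemize}
\item \textbf{Completeness:} If $Y$ satisfies $\cC$ and $\cP$ is honest, then $\cV$ does not reject and $Y\circ A$ satisfies $\cC'$.
\item \textbf{Soundness:} If $Y$ is far from $\cC$, then for every prover, except with probability $\eta$, either $\cV$ rejects or $Y\circ A$ violates $\cC'$.
\end{itemize}
There are $O(\rho^2)$ rounds. The verifier performs $\poly(\lambda)\cdot|\cC|\cdot L$ operations and the prover $\poly(2^{\rho^2})\cdot|\cC|\cdot L$. The map $\ext A$ can be evaluated in $\poly(\lambda)$ operations.
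\end{lemma}

\section{Doubly Efficient Proof for Space-Bounded Computation}

As in \cite{CHKX26}, a configuration contains the input, so $S\ge n$ (but see Remark~\ref{rem:input}), and both parties know the parameters $T$, $S$ and $\sigma$.

\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
Let $T=T(n)>n$, $S=S(n)$ and $\sigma=\sigma(n)\ge1$. Every language in $\mathsf{TISP}(T,S)$ has a public-coin interactive proof with perfect completeness, soundness error $2^{-\sigma}$, and
\begin{itemize}
\item $2^{O(\sqrt{\log T})}\cdot\sigma$ rounds,
\item total communication and verifier time $2^{O(\sqrt{\log T})}\cdot S\cdot\sigma$,
\item prover time $\poly(T)\cdot\sigma$.
\end{itemize}
\end{theorem}

Each bound is within the corresponding one in \cite{CHKX26}, where the verifier's time is $2^{O(\sqrt{\log T})}\cdot S^2\cdot\poly(\sigma,\log S)$. For $T=n^{O(\log n)}$ we have $2^{O(\sqrt{\log T})}=\poly(n)$, which gives the following.

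\begin{corollary}
Every language decidable simultaneously in polynomial space and time $T=n^{O(\log n)}$ has an interactive proof with soundness error $2^{-\sigma}$, prover time $\poly(T,\sigma)$ and verifier time $\poly(n,\sigma)$.
\end{corollary}

\subsection{A Reduction for Batches}

Let $f:\F^S\to\F^S$ be a polynomial map of total degree at most $\lambda$, and let $f^t$ be its $t$-fold iterate. Put $g_0=f$, and for $\tau\ge1$ put
\[
g_\tau(x)=\bigl(f^t(x),f^{2t}(x),\dots,f^{\lambda t}(x)\bigr),\qquad t=\lambda^{\tau-1}.
\]
We call the $\F^S$-valued parts of $g_\tau$ its \emph{columns}. For every $\tau\ge0$, the last column of $g_\tau$ is $f^{\lambda^\tau}$.

\begin{theorem}\label{thm:batch}
Let $\tau\ge0$, and let $m\ge0$ be a multiple of $\rho$ with $m+\tau\rho\le\rho^2$. There is a reduction $\Batch(\tau,m)$ from $g_\tau\circ X$ to $X$, for arrays $X:\bits^m\to\F^S$, with error at most $1/2$. On at most $2^b$ claims it has $\poly(\lambda)$ rounds. The verifier performs $\poly(\lambda)\cdot S$ operations and $\poly(\lambda)$ evaluations of $f$. The prover performs $\poly(2^{\rho^2})\cdot S$ operations and $\poly(2^{\rho^2})$ evaluations of $f$.
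\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $S=O(T)$, and that the machine leaves halting configurations unchanged. Encode a configuration in $O(S)$ bits by writing the state and then each tape as a cyclic string of $S$ symbols, rotated so that the scanned cell comes first. Each bit of the next configuration is a function of $O(1)$ bits of the current one. Replace each such function by its multilinear extension. This gives a polynomial map $f$ on $\F^{O(S)}$ of constant degree, computable in $O(S)$ operations, that performs one step on encoded configurations.

Let $\rho\ge8$ be the least integer with $2^{\rho^2}\ge T$ and $2^\rho\ge\deg f$. Then $\lambda=2^{O(\sqrt{\log T})}$ and $T\le\lambda^\rho=2^{\rho^2}\le\poly(T)$. Let $x_0$ be the initial configuration, viewed as an array of dimension zero. The protocol is:
\begin{enumerate}
\item $\cP$ sends $y=g_\rho(x_0)$, and $\cV$ checks that the last column of $y$ is in the accepting state.
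\item They run $\Batch(\rho,0)$ on the claim that $g_\rho(x_0)=y$.
\item $\cV$ accepts if $x_0$ satisfies the output claim.
\end{enumerate}
The last column of $g_\rho(x_0)$ is the halting configuration. So if the machine accepts, the honest prover always succeeds. If the machine rejects, any $y$ that passes the first step makes the claim false, and $\cV$ accepts with probability at most $1/2$. Repeat the protocol $\sigma$ times in sequence. The bounds follow from Theorem~\ref{thm:batch}, since factors polynomial in $\rho$ or $\log S$ are absorbed by $2^{O(\sqrt{\log T})}$.
\end{proof}

\begin{remark}\label{rem:input}
If the input is on a read-only tape not counted in $S$, store the position of its head in binary. The scanned input symbol and the next position are functions of $\log n+O(1)$ bits. Their multilinear extensions have degree $O(\log n)$ and take $O(n\log n)$ operations to evaluate. Substituting them into the local rules gives $\deg f=O(\log n)$. The same proof then applies, with $S+n$ in place of $S$ in the verifier's time only.
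\end{remark}

\section{The Reduction $\Batch(\tau,m)$}\label{sec:batch}

This section proves Theorem~\ref{thm:batch}.

\subsection{Our Construction}

Let $\tau\ge1$ and $t=\lambda^{\tau-1}$, and let $M=g_\tau\circ X$ be the midpoint array. For any array $W$ of the same shape as $M$, write $W_1,\dots,W_\lambda$ for its columns, and set $W_0=X$. Identify $\bits^\rho$ with $\{0,\dots,\lambda-1\}$. The starts and ends of the short transitions in $W$ form two arrays of dimension $\rho+m$:
\[
\In_W(c,i)=W_c(i),\qquad \Out_W(c,i)=W_{c+1}(i).
\]
By induction on $c$,
\begin{equation}\label{eq:unique}
W=M\quad\Longleftrightarrow\quad f^t\circ\In_W=\Out_W.
\end{equation}
By \eqref{eq:split}, the following values are determined by $\ext X(z)$ and $\ext W(z)$, the second by $\ext W(z)$ alone:
\begin{equation}\label{eq:inout}
\ext{\In_W}(u,z)=\sum_{c=0}^{\lambda-1}\eq(u,c)\,\ext{W_c}(z),\qquad
\ext{\Out_W}(u,z)=\sum_{c=0}^{\lambda-1}\eq(u,c)\,\ext{W_{c+1}}(z).
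\end{equation}

\begin{framed}
\noindent\textbf{Protocol 1: $\Batch(\tau,m)$.} The input is a list $\cC$ of claims about $M=g_\tau\circ X$.
\begin{enumerate}[label=(\arabic*),start=0]
\item \textbf{Base case.} If $\tau=0$, apply Lemma~\ref{lem:sumcheck} with $A$ the identity, and return its output.

\item \textbf{Checksum.} If $m\le b$, then $\cP$ sends $M$. Otherwise $\cV$ picks $10d$ uniform points, $\cP$ sends the values of $\ext M$ there, and these claims are added to $\cC$.

\item \textbf{Shorter transitions.} $\cV$ picks a uniform $p=(u,z)\in\F^\rho\times\F^m$. Then $\cP$ sends the value $y$ at $p$ of the extension of $g_{\tau-1}\circ\In_M$. Let $v$ be the last column of $y$. They run $\Batch(\tau-1,m+\rho)$ on the claim $(p,y)$, with $\In_M$ as the prover's array. Let $(p',v')$ be the output, where $p'=(u',z')$.

\item \textbf{Back to $M$ and $X$.} $\cP$ sends $\ext M(z)$, $\ext M(z')$ and $\ext X(z')$. Using \eqref{eq:inout}, $\cV$ checks that these values give $\ext{\Out_M}(p)=v$ and $\ext{\In_M}(p')=v'$. The two claims about $M$ are added to $\cC$. Call the claim about $X$ $\kappa$.

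\item \textbf{Row reduction.} If $m\le b$, then $\cV$ checks that the array from Step~1 satisfies $\cC$, and returns $\kappa$. Otherwise they apply Lemma~\ref{lem:row} to $\cC$ and $M$, obtaining $A$ and $\cC'$.

\item \textbf{Fewer rows.} The claims $\cC'$ concern $M\circ A=g_\tau\circ(X\circ A)$. They run $\Batch(\tau,m-\rho)$ on $\cC'$, with $X\circ A$ as the prover's array. Lemma~\ref{lem:sumcheck}, with the identity in place of $f$, turns the output into a claim $\kappa'$ about $X$. A second application, with both maps the identity, turns $\{\kappa,\kappa'\}$ into one claim about $X$, which $\cV$ returns.
\end{enumerate}
\end{framed}

\subsection{Analysis of Our Construction}

Both recursive calls preserve the conditions on $(\tau,m)$ in Theorem~\ref{thm:batch}. Both lower the integer $2\tau+m/\rho$ by one, and this integer lies between $0$ and $2\rho$. The recursion is thus a binary tree of depth at most $2\rho$, with \emph{fewer than $2\lambda^2$ calls in total}. We argue by induction on $2\tau+m/\rho$; the case $\tau=0$ is Lemma~\ref{lem:sumcheck}.

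\subsubsection{Completeness}

The last column of $g_{\tau-1}$ is $f^t$. By \eqref{eq:unique}, an honest prover therefore has $v=\ext{\Out_M}(p)$. By the completeness of the sub-protocols, every claim made is true and every check passes.

\subsubsection{Soundness}

Let $\epsilon(\tau,m)$ be the error of $\Batch(\tau,m)$. Fix $X$ and a prover, and suppose that $M$ violates the input list.

\begin{claim}\label{clm:key}
Let $W$ be any array of the same shape as $M$ that is fixed by the end of Step~1. Except with probability $\eta+\epsilon(\tau-1,m+\rho)$, by the end of Step~3 either $\cV$ has rejected, or $X$ violates $\kappa$, or $W$ violates $\cC$.
\end{claim}
\begin{proof}
If $W=M$, then $W$ violates the input list, which is part of $\cC$. Suppose $W\ne M$. By \eqref{eq:unique} the arrays $f^t\circ\In_W$ and $\Out_W$ differ. Except with probability $(m+\rho)/|\F|\le\eta$, their extensions differ at $p$, so at least one of them violates $(p,v)$.

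If $f^t\circ\In_W$ violates $(p,v)$, then $g_{\tau-1}\circ\In_W$ violates $(p,y)$. Apply the soundness of the recursive call to the array $\In_W$: except with probability $\epsilon(\tau-1,m+\rho)$, either $\cV$ rejects or $\In_W$ violates $(p',v')$.

So, unless $\cV$ has rejected, $\Out_W$ violates $(p,v)$ or $\In_W$ violates $(p',v')$. By \eqref{eq:inout}, values that pass the check in Step~3 cannot then all be correct for $W$ and $X$.
\end{proof}

If $m\le b$, take $W$ to be the array sent in Step~1. Outside the exceptional event of Claim~\ref{clm:key}, $\cV$ rejects by the end of Step~4 or returns a claim that $X$ violates.

Now let $m>b$. By Lemma~\ref{lem:checksum}, except with probability $\eta$, at most one array close to $M$ satisfies the claims made in Step~1. Let $W$ be that array, or $M$ if there is none. Assume that the conclusion of Claim~\ref{clm:key} holds and that $\cV$ never rejects. There are two cases.
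\begin{itemize}
\item \emph{$X$ violates $\kappa$.} Then $X$ violates $\{\kappa,\kappa'\}$.
\item \emph{$W$ violates $\cC$.} Any array close to $M$ that satisfies $\cC$ would satisfy the claims of Step~1, and so would equal $W$. Hence $M$ is far from $\cC$. By Lemma~\ref{lem:row}, except with probability $\eta$, the array $M\circ A$ violates $\cC'$. Then, except with probability $\epsilon(\tau,m-\rho)+\eta$, the array $X$ violates $\kappa'$.
\end{itemize}
In both cases the last application of Lemma~\ref{lem:sumcheck} returns a claim that $X$ violates, except with probability $\eta$. Adding up the exceptional events,
\[
\epsilon(\tau,m)\le\epsilon(\tau-1,m+\rho)+\epsilon(\tau,m-\rho)+5\eta.
\]
Thus every call, including those with $\tau=0$ or $m\le b$, adds at most $5\eta$ to the errors of the calls it makes. The total error is at most $2\lambda^2\cdot5\eta=10/\lambda<1/2$.

\subsubsection{Complexities}

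Every call receives at most $2^b$ claims and adds at most $10d+2$. Rows have width at most $\lambda S$, and $M$ is sent in full only when it has at most $2^b=\lambda^8$ rows. Apart from its recursive calls, a call therefore takes $O(\rho^2)$ rounds, and costs the verifier $\poly(\lambda)\cdot S$ operations and at most one evaluation of $f$.

The prover computes each of $M$ and $g_{\tau-1}\circ\In_M$ with $2^m\lambda^\tau\le2^{\rho^2}$ evaluations of $f$. It evaluates extensions from their defining sums, which have at most $2^{\rho^2}$ terms. Its total work in a call, including sumcheck and row reduction, is $\poly(2^{\rho^2})\cdot S$ operations and $\poly(2^{\rho^2})$ evaluations of $f$. Multiplying by $2\lambda^2$ calls proves Theorem~\ref{thm:batch}.\qed

\section{Row Reduction by Hashing}\label{sec:row}

It remains to prove Lemma~\ref{lem:row}. We first show how to halve an array while keeping it far from the claims.

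\subsection{One Fold}

Let $Y$ have dimension $m>b$. Write its indices as $(h,\beta,i)\in\bits^b\times\bits\times\bits^{m-b-1}$, and call $Y_{h,\beta}=Y(h,\beta,\cdot)$ a \emph{block}. Let $Z\subseteq\F^{m-b-1}$ be the set of suffixes obtained by deleting the first $b+1$ coordinates of the points in $\cC$.

\begin{framed}
\noindent\textbf{Protocol 2: $\Fold$.} The input is a nonempty list $\cC$ of claims about $Y$.
\begin{enumerate}[label=(\arabic*)]
\item $\cP$ sends $v_{h,\beta}(z)=\ext{Y_{h,\beta}}(z)$ for every block and every $z\in Z$. For each claim $((u,z),v)$ in $\cC$, the verifier checks that $v=\sum_{h,\beta}\eq(u,(h,\beta))\,v_{h,\beta}(z)$.
\item $\cV$ picks uniform $s\in\bits^b$ and $r\in\F$. The folded array $Y'$, of dimension $m-1$, is
\[
Y'(h,i)=(1-r)\,Y(h,0,i)+r\,Y(h+s,1,i).
\]
The folded list $\cC_{\mathrm{fold}}$ has, for each $h\in\bits^b$ and $z\in Z$, the claim
\[
\ext{Y'}(h,z)=(1-r)\,v_{h,0}(z)+r\,v_{h+s,1}(z).
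\]
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:fold}
If $Y$ satisfies $\cC$ and $\cP$ is honest, then the checks pass and $Y'$ satisfies $\cC_{\mathrm{fold}}$. If $Y$ is far from $\cC$, then for every prover message that passes the checks, $Y'$ is far from $\cC_{\mathrm{fold}}$ except with probability $2\lambda^{-4}$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{eq:split} and linearity. For the second, define the \emph{error} of a block to be the function $e_{h,\beta}:Z\to\F^L$ given by
\[
e_{h,\beta}(z)=v_{h,\beta}(z)-\ext{Y_{h,\beta}}(z).
\]
A block is \emph{wrong} if its error is not the zero function. For $e:Z\to\F^L$, let $\cost(e)$ be the least number of nonzero rows in an array of dimension $m-b-1$ whose extension equals $e$ on $Z$, or $\infty$ if there is no such array. A nonzero function has cost at least one, and multiplying by a nonzero scalar does not change the cost.

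Changing $\cost(e_{h,\beta})$ rows in each block makes all the prover's values correct. By \eqref{eq:split} and the verifier's checks, the resulting array satisfies $\cC$. Since $Y$ is far from $\cC$,
\begin{equation}\label{eq:cost}
\sum_{h,\beta}\cost(e_{h,\beta})>d.
\end{equation}
The errors after folding are $e'_h=(1-r)e_{h,0}+r\,e_{h+s,1}$. To satisfy $\cC_{\mathrm{fold}}$, one must change at least $\cost(e'_h)$ rows of $Y'(h,\cdot)$ for every $h$. So it suffices to show that $\sum_h\cost(e'_h)>d$.

Before $s$ and $r$ are chosen, \emph{mark} all the wrong blocks if there are at most $d$ of them, and any $d+1$ wrong blocks otherwise. Say that block $(h,\beta)$ goes to \emph{bucket} $h+\beta s$. Then $e'_h$ combines the errors of the two blocks in bucket $h$. Two distinct blocks share a bucket with probability at most $2^{-b}$. Given $s$, the error $e'_h$ of a bucket containing a wrong block vanishes for at most one value of $r$. Hence, except with probability
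\[
\binom{d+1}{2}2^{-b}+\frac{d+1}{|\F|}\le 2d^2\,2^{-b}=2\lambda^{-4},
\]
the marked blocks go to distinct buckets, and each of these buckets has nonzero error.

If $d+1$ blocks are marked, these buckets have total cost at least $d+1$. Otherwise every wrong block is marked, so it shares its bucket with a block of error zero. The error of that bucket is a nonzero multiple of the error of the wrong block, and has the same cost. Now \eqref{eq:cost} gives $\sum_h\cost(e'_h)>d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:row}}

Run $\Fold$ $m-b$ times, each time on the array and list produced by the previous run. Let $(s_j,r_j)$ be the coins of the $j$-th run, and put $\mathbf r=(r_1,\dots,r_{m-b})$. Unwinding the folds, the final array $Y^*$ has dimension $b$ and rows
\begin{equation}\label{eq:final}
Y^*(h)=\sum_{i\in\bits^{m-b}}\eq(\mathbf r,i)\;Y\Bigl(h+\sum_j i_js_j,\ i\Bigr).
\end{equation}
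In the last run, $Z$ consists of the empty suffix alone. The final list therefore has exactly one claim $Y^*(h)=v_h$ for each $h\in\bits^b$.

The verifier now picks and sends a uniformly random function $H:\bits^{b-\rho}\to\bits^b$. It outputs
\[
A(c,i)=\Bigl(H(c)+\sum_j i_js_j,\ i\Bigr),\qquad
\cC'=\Bigl\{\bigl((c,\mathbf r),\,v_{H(c)}\bigr):c\in\bits^{b-\rho}\Bigr\},
\]
where $i\in\bits^{m-b}$, so that $A$ has domain $\bits^{m-\rho}$. By \eqref{eq:final}, the extension of $Y\circ A$ takes the value $Y^*(H(c))$ at $(c,\mathbf r)$. Thus $Y\circ A$ satisfies $\cC'$ if and only if $Y^*(H(c))=v_{H(c)}$ for every $c$.

\paragraph{Completeness.}
This follows from the last sentence and Lemma~\ref{lem:fold}.

\paragraph{Soundness.}
Suppose $Y$ is far from $\cC$. By Lemma~\ref{lem:fold}, except with probability $\rho^2\cdot2\lambda^{-4}\le\eta/2$, either $\cV$ rejects or $Y^*$ is far from the final list. In the latter case $Y^*(h)\ne v_h$ for more than $d$ values of $h$, since otherwise we could overwrite those rows. The $2^{b-\rho}$ independent samples $H(c)$ miss all these values with probability at most
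\[
(1-d\,2^{-b})^{2^{b-\rho}}\le e^{-d/\lambda}=e^{-\lambda}\le\eta/2.
\]

\paragraph{Complexities.}
Each fold obtains its set $Z$ by deleting the first coordinate of the previous suffixes. So $|Z|$ never exceeds the length of the original list $\cC$, and each prover message has at most $2^{b+1}|\cC|$ vectors in $\F^L$. There are at most $\rho^2$ folds. Since $2^b=\lambda^8$, the verifier performs $\poly(\lambda)\cdot|\cC|\cdot L$ operations. The prover computes each vector as a sum of at most $2^{\rho^2}$ terms. Finally,
\[
\ext A(u,w)=\Bigl(\ext H(u)+\sum_j w_js_j,\ w\Bigr),
\]
because the right side is multilinear and, in characteristic two, agrees with $A$ on the cube. It takes $\poly(\lambda)$ operations to evaluate.\qed

\begin{thebibliography}{CHKX26}

\bibitem[BGHK25]{BGHK25}
B.~Berger, R.~Goyal, M.~M. Hong, and Y.~T. Kalai.
Efficiently batching unambiguous interactive proofs.
In \emph{FOCS}, 2025. arXiv:2510.19075.

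\bibitem[BM88]{BM88}
L.~Babai and S.~Moran.
Arthur--Merlin games: a randomized proof system, and a hierarchy of complexity classes.
\emph{J. Comput. Syst. Sci.}, 36(2), 1988.

\bibitem[CHKX26]{CHKX26}
L.~Chen, M.~M. Hong, Y.~T. Kalai, and Z.~Xi.
Towards a doubly efficient $\mathsf{IP}=\mathsf{PSPACE}$.
arXiv:2606.21799; ECCC TR26-102, 2026.

\bibitem[FKS84]{FKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
\emph{J. ACM}, 31(3), 1984.

\bibitem[GKR15]{GKR15}
S.~Goldwasser, Y.~T. Kalai, and G.~N. Rothblum.
Delegating computation: interactive proofs for muggles.
\emph{J. ACM}, 62(4), 2015.

\bibitem[GMR89]{GMR89}
S.~Goldwasser, S.~Micali, and C.~Rackoff.
The knowledge complexity of interactive proof systems.
\emph{SIAM J. Comput.}, 18(1), 1989.

\bibitem[Gol26]{Gol26}
O.~Goldreich.
A digest of the work of Rothblum, Vadhan, and Wigderson (2013).
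ECCC TR26-088, 2026.

\bibitem[LFKN92]{LFKN92}
C.~Lund, L.~Fortnow, H.~Karloff, and N.~Nisan.
Algebraic methods for interactive proof systems.
\emph{J. ACM}, 39(4), 1992.

\bibitem[Rot26]{Rot26}
G.~N. Rothblum.
Doubly-efficient interactive arguments for bounded-space from one-way functions.
ECCC TR26-111, 2026.

\bibitem[RR20]{RR20}
G.~N. Rothblum and R.~D. Rothblum.
Batch verification and proofs of proximity with polylog overhead.
In \emph{TCC}, 2020. ECCC TR20-157.

\bibitem[RRR16]{RRR16}
O.~Reingold, G.~N. Rothblum, and R.~D. Rothblum.
Constant-round interactive proofs for delegating computation.
In \emph{STOC}, 2016.

\bibitem[RRR18]{RRR18}
O.~Reingold, G.~N. Rothblum, and R.~D. Rothblum.
Efficient batch verification for UP.
In \emph{CCC}, 2018.

\bibitem[RVW13]{RVW13}
G.~N. Rothblum, S.~Vadhan, and A.~Wigderson.
Interactive proofs of proximity: delegating computation in sublinear time.
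In \emph{STOC}, 2013.

\bibitem[Sha92]{Sha92}
A.~Shamir.
$\mathsf{IP}=\mathsf{PSPACE}$.
\emph{J. ACM}, 39(4), 1992.

\bibitem[Sho90]{Sho90}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
\emph{Math. Comp.}, 54(189), 1990.

\bibitem[Tha13]{Tha13}
J.~Thaler.
Time-optimal interactive proofs for circuit evaluation.
In \emph{CRYPTO}, 2013.

\end{thebibliography}

\end{document}
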